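\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\fa{\mathfrak a}\newcommand\fb{\mathfrak b}\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}\newcommand\fe{\mathfrak e}\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}\newcommand\fri{\mathfrak i}\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}\newcommand\fm{\mathfrak m}\newcommand\fr{\mathfrak r}
\newcommand\fs{\mathfrak s}\newcommand\fz{\mathfrak z}
\newcommand\fsl{\mathfrak{sl}}\newcommand\fsu{\mathfrak{su}}\newcommand\fso{\mathfrak{so}}
\newcommand\la{\langle}\newcommand\ra{\rangle}
\DeclareMathOperator{\Span}{span}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}\DeclareMathOperator{\ad}{ad}
\newcommand\proof{\noindent{\sl Proof. }}
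\newcommand\qed{\hspace*{\fill}$\Box$\par\vspace{2ex}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\renewcommand\arraystretch{1.25}
\begin{document}
\title{Cores of Metric Lie Algebras and the Classification for Index 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the indecomposable metric Lie algebras of index $4$, in all dimensions and with no hypothesis on the centre. The proof rests on a structure theorem for arbitrary index, which builds a metric Lie algebra from a uniquely determined core and a list of weights. A solvable core of index $p$ has dimension at most $p(p+3)/2$, and this bound is sharp for $p\ge2$.
\end{abstract}
\tableofcontents

\section{Introduction}

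This paper concerns the classification of metric Lie algebras, that is, of finite-dimensional real Lie algebras with a non-degenerate invariant symmetric bilinear form. All isomorphisms and automorphisms are understood to be isometric. If the form has signature $(p,q)$, where $p$ counts the negative directions, then $p$ is called the index. An algebra is indecomposable if it is not the orthogonal sum of two non-zero ideals. It suffices to classify the indecomposable algebras, and it is customary to proceed by increasing index.

Medina \cite{M85} settled index $1$. Medina and Revoy \cite{MR85} showed that every metric Lie algebra arises from simple and one-dimensional ones by orthogonal sums and double extensions, but such a presentation is far from unique. In \cite{KO04} Kath and Olbrich classified the algebras of index $2$. They also gave a scheme for algebras with maximal isotropic centre and evaluated it for centres of dimension at most $3$. In \cite{KO06} they extended the scheme to all metric Lie algebras without simple ideals and classified those of index $3$. To our knowledge, no higher index has been treated. There are also classifications in bounded dimension: up to $10$ for nilpotent algebras \cite{K07}, up to $13$ for non-solvable ones \cite{BE14}, and for solvable ones up to $8$ over $\CC$ \cite{DU14} and up to $7$ over $\RR$ \cite{BR26}.

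Our main result is the complete classification for index $4$ (Theorem \ref{main}). It includes the solution of the isomorphism problem, and it contains the case of a four-dimensional maximal isotropic centre (Corollary \ref{four}).

The dimension of an indecomposable algebra of fixed index is unbounded, because one can attach any number of Euclidean planes on which the algebra acts by rotations. The idea of the proof is to remove all such planes, together with their analogues of other signatures. In Sections \ref{S2} and \ref{S3} we show, for every index, that this can be done in essentially one way. After an abelian summand is discarded there remains an algebra $\fc$, which we call the core. The removed part is recorded by a list of central vectors, and the only information about $\fc$ needed to compare two lists is a linear group $G(\fc)$ acting on its centre. Solvable cores of index $p$ have dimension at most $p(p+3)/2$ (Theorem \ref{bound}). In Sections \ref{S4} and \ref{S5} we determine them, together with their groups, for $p\le4$.

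Several tools come from earlier work. We describe brackets by $3$-vectors as in \cite{PU07}. The attachment of planes generalises a construction of \cite{KO04} and is related to the amalgamated products of \cite{FS87,DPU12}. In Section \ref{S4} we use the canonical isotropic ideal and the action on quadratic cocycles from \cite{KO04,KO06}, and we rederive the special case that we need. The nilpotent algebras of dimension at most $10$ found there fall within the scope of \cite{K07}. Our list reaches dimension $14$, and its proof does not use the earlier lists.

We do not obtain explicit lists for index $5$ or higher. A list for all indices would contain a classification of real $3$-forms in every dimension, as observed in \cite{KO04}. For a maximal isotropic centre of any dimension $l\ge3$ we do classify the algebras whose core is as large as possible (Proposition \ref{einstein}), using a normalisation of curvature tensors due to Fodor \cite{F20}.

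\section{A structure theorem}\label{S2}

Let $\fg$ be a pseudo-Euclidean space. We write products in $\Lambda\fg$ by juxtaposition and denote by $\iota_X$ the antiderivation with $\iota_XX'=\la X,X'\ra$. A bivector $\omega$ is identified with the antisymmetric map $X\mapsto\iota_X\omega$. Thus $uv$ acts on $\Lambda\fg$ as the derivation $v\iota_u-u\iota_v$. Antisymmetric brackets for which the form is invariant correspond to elements $\Omega\in\Lambda^3\fg$ by $[X,X']=\iota_{X'}\iota_X\Omega$. In dual bases $e_i,e^i$ the Jacobi identity reads
\begin{equation}\label{jac}
\sum_i(\iota_{e_i}\Omega)(\iota_{e^i}\Omega)=0 .
\end{equation}
The centre is $\fz(\fg)=\{X\mid\iota_X\Omega=0\}$. The derived algebra $\fg'=\fz(\fg)^\perp$ is the smallest subspace with $\Omega\in\Lambda^3\fg'$. An indecomposable algebra of dimension greater than one has isotropic centre.

In explicit formulas, vectors named $Z_i,Y,\tilde Y,u_i$ and their starred partners form mutually orthogonal hyperbolic pairs. So they are null, $\la Z_i,Z_i^*\ra=1$, and so on. Vectors named by the letters $A$ and $B$ are orthonormal and orthogonal to these pairs. They are positive unless stated otherwise. A formula for $\Omega$ defines an algebra on the span of the vectors that occur in it with non-zero coefficient and of their partners.

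Let $\fk$ be a metric Lie algebra with dual bases $e_i,e^i$, let $V$ be pseudo-Euclidean, and let $\rho:\fk\to\fso(V)=\Lambda^2V$ be linear. On the orthogonal sum $\fk\oplus V$ consider
\begin{equation}\label{attach}
\Omega=\Omega_\fk+\sum_ie^i\rho(e_i).
\end{equation}
The components of (\ref{jac}) in $\Lambda^2\fk\otimes\Lambda^2V$ and $\Lambda^4V$ show that this defines a Lie algebra if and only if
\begin{equation}\label{quartic}
\rho\mbox{ is a representation and }\ \sum_i\rho(e_i)\wedge\rho(e^i)=0\ \mbox{ in }\Lambda^4V .
\end{equation}

\begin{de}
A weight module for $\fk$ is a pseudo-Euclidean space $V$ with a decomposition $V_\CC=\bigoplus V_\lambda$, $0\ne\lambda\in\fz(\fk)_\CC$, such that $\overline{V_\lambda}=V_{\bar\lambda}$, such that $V_\lambda\perp V_\mu$ unless $\lambda+\mu=0$, and such that the real and imaginary parts of the occurring weights $\lambda$ span an isotropic subspace $I_V$. We let $\rho(X)$ act on $V_\lambda$ by $\la X,\lambda\ra$ and denote the algebra {\rm(\ref{attach})} by $\fk[V]$.
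\end{de}

Condition (\ref{quartic}) holds because $I_V$ is central and isotropic. We have
\begin{equation}\label{centre}
\iota_v\Omega=v\lambda\quad(v\in V_\lambda),\qquad \fz(\fk[V])=\fz(\fk)\cap I_V^\perp .
\end{equation}
A weight module is determined by the dimensions of the $V_\lambda$ and, for imaginary $\lambda$, by the signature of the Hermitian form on $V_\lambda$. Hence it is an orthogonal sum of the following blocks, where $z,z'\in\fz(\fk)\setminus0$.
\begin{center}
\begin{tabular}{|c|c|l|l|c|}\hline
type&space&contribution to $\Omega$&weights&index\\\hline
0&$\RR^{0,2}$&$zB_1B_2$&$\pm iz$&0\\
1&$\RR^{1,1}$&$zu_1^*u_1$&$\pm z$&1\\
2&$\RR^{2,0}$&$zB_1B_2$, with $B_1,B_2$ negative&$\pm iz$&2\\
3&$\RR^{2,2}$&$z(u_1^*u_1+u_2^*u_2)+z'(u_1^*u_2-u_2^*u_1)$&$\pm z\pm iz'$&2\\\hline
\end{tabular}
\end{center}
The blocks are unique up to order and up to the signs of the individual vectors $z,z'$. We may therefore regard $V$ as four unordered lists, with entries $\pm z$ or $(\pm z,\pm z')$. We write $m_j$ for the number of blocks of type $j$.

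We now reverse the construction. For $0\ne\lambda\in\fz(\fg)_\CC$ put
$$E_\lambda(\fg)=\{v\in\fg'_\CC\mid\iota_v\Omega=v\lambda\},$$
and put $E_\lambda(\fg)=0$ for all other $\lambda$. The equation $\iota_v\Omega=v\lambda$ means
\begin{equation}\label{eigen}
[X,v]=\la X,\lambda\ra v-\la X,v\ra\lambda\qquad(X\in\fg).
\end{equation}
If it holds and $v\lambda\ne0$, then both $v$ and $\lambda$ lie in $\fg'_\CC$. For $v\in E_\lambda$ and $w\in E_\mu$, invariance of the form and $\fg'\perp\fz(\fg)$ give $\la X,\lambda+\mu\ra\la v,w\ra=0$. Thus $E_\lambda\perp E_\mu$ unless $\lambda+\mu=0$.

\begin{de}
We call $\fg$ lean if $E_\lambda(\fg)\perp E_{-\lambda}(\fg)$ for all $\lambda$. A core is a lean algebra with isotropic centre. The zero algebra is allowed.
\end{de}

Nilpotent algebras are lean, since (\ref{eigen}) forces $E_\lambda\subset\CC\lambda$. An orthogonal sum $\fk_1\oplus\fk_2$ is lean if and only if both summands are. Indeed, a non-zero decomposable bivector $v\lambda$ in $(\Lambda^2\fk_1\oplus\Lambda^2\fk_2)_\CC$ lies in one of the two summands.

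\begin{theo}\label{structure}
Every metric Lie algebra is isomorphic to some $\fk[V]$ with $\fk$ lean. If $\fk$ and $\tilde\fk$ are lean, then $\fk[V]\cong\tilde\fk[\tilde V]$ if and only if there are an isomorphism $\varphi:\fk\to\tilde\fk$ and an isometry $V\to\tilde V$ which maps each $V_\lambda$ onto $\tilde V_{\varphi\lambda}$.
\end{theo}

\proof
Given $\fg$, put $K_\lambda=E_\lambda\cap E_{-\lambda}^\perp$. Choose complements $V_\lambda$ of $K_\lambda$ in $E_\lambda$ with $\overline{V_\lambda}=V_{\bar\lambda}$. The space $V_\lambda$ is dual to $V_{-\lambda}$ and orthogonal to the other $V_\mu$. So the sum of these spaces is direct, and it is the complexification of a non-degenerate subspace $V\subset\fg'$. Put $\fk=V^\perp\supset\fz(\fg)$. The equations $\iota_v\Omega=v\lambda$ say that $\Omega$ has the form (\ref{attach}). The weights lie in $(\fz(\fg)\cap\fg')_\CC$, which is isotropic. Hence $\fg=\fk[V]$.

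Next consider any presentation $\fg=\fk[V]$. For $X\in\fk_\CC$, $v\in V_\CC$ and central $\lambda$, the equation $\iota_{X+v}\Omega=(X+v)\lambda$ splits into
$$\iota_X\Omega_\fk=X\lambda,\qquad\rho(X)=0,\qquad v\in V_\lambda .$$
If $X\in E_\lambda(\fk)\setminus\CC\lambda$, then $X,\lambda\in\fk'_\CC$. So $\rho(X)=0$ and $\lambda$ is central in $\fg_\CC$. It follows that
$$E_\lambda(\fg)+\CC\lambda=(E_\lambda(\fk)+\CC\lambda)\oplus V_\lambda .$$
Consequently $\fk$ is lean exactly if every $V_\lambda$ is a complement of $K_\lambda$ in $E_\lambda(\fg)$. This proves existence.

For uniqueness it suffices to move one choice of complements to another by an automorphism that fixes the centre pointwise. The second choice is the graph of a real linear map $\psi$ on $V$ with $\psi V_\lambda\subset K_\lambda$. Let $v_j,v^j$ be dual bases of weight vectors of $V_\CC$, and consider the real bivector $D=\sum v^j\psi(v_j)$. For $w\in E_{-\lambda}$ and $u\in E_\lambda$ the bivector $wu$ maps $\Omega$ to
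$$u\,\iota_w\Omega-w\,\iota_u\Omega=-uw\lambda-wu\lambda=0 .$$
Thus $D$ is an antisymmetric derivation. It equals $\psi$ on $V$, and it vanishes on the centre and on every $K_\lambda$. So $\exp D$ is the required automorphism. The converse implication is clear.
\qed

Now let $\fg$ be solvable with isotropic centre, and let $\fh$ be a Cartan subalgebra. By Lie's theorem the roots of $\fh$ extend to characters of $\fg$. We regard them as elements of $\fz(\fg)_\CC\subset\fh_\CC$. The generalised root spaces satisfy $\fg_\lambda\perp\fg_\mu$ unless $\lambda+\mu=0$. Hence $\fh$ is non-degenerate, and $\fm=\fh^\perp\subset\fg'$ is the real form of $\bigoplus_{\lambda\ne0}\fg_\lambda$. The following lemma is a variant of \cite[Lemma 2.3]{KO04}.

\begin{lm}\label{isomax}
Let $\fg$ be solvable and let $\fri$ be maximal among its isotropic ideals. Then every submodule of $\fa=\fri^\perp/\fri$ is non-degenerate, $\fa$ is a semisimple $\fg$-module, and both $\fg'$ and $\fri^\perp$ act trivially on $\fa$.
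\end{lm}

\proof
For a submodule $M$ the submodule $M\cap M^\perp$ is isotropic, hence zero. So $\fa$ is semisimple, and $\fg'$ acts trivially by Lie's theorem. Then $[\fa,\fa]$ is central in $\fa$, hence isotropic, hence zero.
\qed

\begin{theo}\label{bound}
A solvable core of index $p$ has dimension at most $p(p+3)/2$. Equality occurs for every $p\ge2$.
\end{theo}

\proof
Let $\fg$ be such a core and take $\fri$ as in Lemma \ref{isomax}. Write $\fg=\fri\oplus\fa\oplus\fl$ with $\fl$ isotropic and $\fa=(\fri\oplus\fl)^\perp$. By complete reducibility we may choose the summands invariant under the semisimple parts of $\ad\fh$. Let $\alpha:\Lambda^2\fl\to\fa$ be the $\fa$-component of the bracket. Its image is compatible with the weight decomposition. So it is a submodule of $\fa\cong\fri^\perp/\fri$, and its orthogonal complement $\fa_1$ in $\fa$ is non-degenerate.

Let $v\in(\fa_1)_\CC$ have weight $\lambda$. We claim that
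$$\la[X,v],X'\ra=\la X,\lambda\ra\la v,X'\ra-\la X,v\ra\la\lambda,X'\ra .$$
Both sides are antisymmetric in $X,X'$. They agree for $X'\in\fri^\perp$ by Lemma \ref{isomax}, and both vanish for $X,X'\in\fl$. Thus $v\in E_\lambda$ if $\lambda\ne0$, and $v$ is central if $\lambda=0$. Since $\fg$ is a core, $\fa_1$ is isotropic, hence zero. So $\alpha$ is onto. With $n=\dim\fri\le p$ we get $\dim\fg\le2n+\binom n2=n(n+3)/2$.

Equality holds for the nilpotent algebra $\Omega=\sum_{1\le i<j\le p}Z_iZ_jA_{ij}$.
\qed

\section{The isomorphism problem and a decomposability criterion}\label{S3}

For a core $\fc$ let $G(\fc)\subset GL(\fz(\fc))$ be the group generated by $-\Id$ and the restrictions of the automorphisms of $\fc$. For $r\ge0$ put
$$\fz_r=\fz(\fc)\oplus\RR^r,\qquad G_r(\fc)=\{S\in GL(\fz_r)\mid S\fz(\fc)=\fz(\fc),\ S|_{\fz(\fc)}\in G(\fc)\}.$$
We view $\RR^r$ as a maximal isotropic subspace of the abelian algebra $\RR^{r,r}$. If $V$ is a weight module for $\fc\oplus\RR^{r,r}$ with $I_V+\fz(\fc)=\fz_r$, we set
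$$\fd(\fc,r,V)=(\fc\oplus\RR^{r,r})[V].$$
Thus $V$ is any list of blocks whose vectors lie in $\fz_r\setminus0$ and span $\fz_r$ modulo $\fz(\fc)$. The algebra $\fd(\fc,r,V)$ has centre $\fz_r$ and index
\begin{equation}\label{index}
\ind\fc+r+m_1+2m_2+2m_3 .
\end{equation}
It is solvable if and only if $\fc$ is.

\begin{theo}\label{iso}
Every metric Lie algebra with isotropic centre is isomorphic to some $\fd(\fc,r,V)$. The number $r$ and the isomorphism class of the core $\fc$ are uniquely determined. Moreover, $\fd(\fc,r,V)\cong\fd(\fc,r,\tilde V)$ if and only if an element of $G_r(\fc)$ maps the four lists of $V$ to those of $\tilde V$.
\end{theo}

\proof
Write $\fg=\fk[V]$ with $\fk$ lean. A complement $\fe$ of $\fz(\fk)\cap\fk'$ in $\fz(\fk)$ is non-degenerate, and $\fk=\fc\oplus\fe$ for a core $\fc$. The projection $F$ of $I_V$ to $\fe$ is isotropic. By (\ref{centre}) we have $\fz(\fg)=\fz(\fc)\oplus(\fe\cap F^\perp)$. This is isotropic exactly if $(\fe,F)\cong(\RR^{r,r},\RR^r)$ for some $r$.

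Let $\psi:\fe\to\fz(\fc)$ be linear and let $e_j,e^j$ be dual bases of $\fe$. The bivector $\sum e^j\psi(e_j)\in\Lambda^2\fz(\fk)$ annihilates $\Omega_\fk$. Its exponential fixes $\fz(\fc)$ pointwise and maps $\fe$ to the graph of $\psi$. Every complement of $\fz(\fc)=\fz(\fk)\cap\fk'$ in $\fz(\fk)$ is such a graph. Therefore, up to these automorphisms, an isomorphism $\fc\oplus\fe\to\tilde\fc\oplus\tilde\fe$ is the sum of an isomorphism $\fc\to\tilde\fc$ and an isometry $\fe\to\tilde\fe$. In particular, for every abelian $\fe$,
\begin{equation}\label{autsum}
\Aut(\fc\oplus\fe)\big|_{\fz(\fc)\oplus\fe}=\begin{pmatrix}\Aut(\fc)|_{\fz(\fc)}&*\\0&O(\fe)\end{pmatrix}.
\end{equation}
An automorphism which maps $I_V$ to $I_{\tilde V}$ preserves $\fz_r$. The stabiliser of $\RR^r$ in $O(r,r)$ induces all of $GL(r)$, and $-\Id$ acts trivially on lists. Now apply Theorem \ref{structure}.
\qed

\begin{pr}\label{dec}
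Let $\fc$ be solvable. Then $\fd(\fc,r,V)$ is decomposable if and only if there are a decomposition $\fc=\fc_1\oplus\fc_2$ into orthogonal ideals, possibly zero, and a decomposition $\fz_r=\fz^1\oplus\fz^2$ with $\fz(\fc_i)\subset\fz^i\ne0$, such that each weight of $V$ lies in $\fz^1_\CC$ or in $\fz^2_\CC$.
\end{pr}

\proof
Suppose the algebra is a sum of two non-zero orthogonal ideals. These have non-zero isotropic centres, so they are of the form $\fd(\fc_i,r_i,V_i)$. Their sum is $\fd(\fc_1\oplus\fc_2,r_1+r_2,V_1\oplus V_2)$. These data satisfy the condition, and by Theorem \ref{iso} so do the given data. Conversely, under the condition an element of $G_r(\fc)$ brings the $\fz^i$ to the form $\fz(\fc_i)\oplus\RR^{r_i}$, and the algebra splits.
\qed

\section{Nilpotent cores of index at most 4}\label{S4}

We describe $G(\fc)$ by matrices with respect to the basis $Z_1,Z_2,\dots$ of the centre. By $T(\dots)$ we denote all block upper triangular matrices with the indicated diagonal blocks, and by $\Delta(\dots)$ the block diagonal ones. In these groups $t$ runs through $\RR^*$ and all signs are independent. We write $SL^\pm$ for the matrices of determinant $\pm1$, and $\fa$ for the span of the vectors named $A$. We abbreviate
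$$\Phi=Z_1Z_2Y^*,\qquad\Psi=\Phi+Z_1Y\tilde Y^*+Z_1\tilde YA_1 .$$
Two of the families have continuous parameters.

\begin{ex}\label{ex10}{\rm
Put $\omega_i^\pm=Z_iZ_4\pm Z_jZ_k$ for cyclic permutations $(i,j,k)$ of $(1,2,3)$. Let $0\le n\le2$ and $1\le k_\pm\le3-n$. Let $x\in\RR^{k_+}$ and $y\in\RR^{k_-}$ be unit vectors with positive, non-increasing entries. Define $N_{10}(x,y,n)$ by
$$\Omega=\sum_{i\le k_+}x_i\omega_i^+A_i+\sum_{i\le k_-}y_i\omega_i^-A_i'+\sum_{3-n<i\le3}Z_iZ_4A_i'' .$$
The pair $\{x,y\}$ is unordered. Let $W$ be the Euclidean space that has the bivectors $x_i\omega_i^+$, $y_i\omega_i^-$, $Z_iZ_4$ of this formula as an orthonormal basis. Let $G_{10}$ consist of all $S\in GL(4)$ such that $\Lambda^2S$ restricts to an isometry of $W$.}
\end{ex}

\begin{ex}\label{ex15}{\rm
Let $s,q$ be symmetric $2\times2$ matrices, with $q$ positive semi-definite, such that either
$$s=\diag(1,-1),\quad q_{11}\ge q_{22},\quad q_{12}\ge0,\qquad\mbox{or}\qquad s=0,\quad q=\diag(1,x),\quad 0\le x\le1 .$$
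Let $b_1',b_2'$ be vectors with Gram matrix $q$ that span a Euclidean space orthogonal to all other named vectors. Define $N_{15}(s,q)$ by
$$\Omega=\Phi+Y(Z_1A_1+Z_2A_2)+Z_3(Z_1b_1+Z_2b_2),\qquad b_i=s_{i1}A_1+s_{i2}A_2+b_i' .$$
Let $G_{15}=T(C,\pm1)$, where $C\in O(2)$, $CsC^{-1}=\pm s$ and $CqC^{-1}=q$.}
\end{ex}

\begin{pr}\label{nil}
Table 1 contains every non-zero nilpotent core of index at most $4$ exactly once, together with its group $G(\fc)$. Where two signatures are given, they belong to $\la A_1,A_1\ra=1$ and $\la A_1,A_1\ra=-1$. The parameter $\epsilon$ is $0$ or $1$.
\end{pr}

\begin{center}\small
\begin{tabular}{|l|l|l|l|}
\multicolumn{4}{c}{Table 1}\\\hline
&$\Omega$&signature&$G(\fc)$\\\hline
$N_1$&$Z_1Z_2A_1$&$(2,3),(3,2)$&$SL^\pm(2)$\\
$N_2$&$Z_1Z_2Z_3$&$(3,3)$&$SL^\pm(3)$\\
$N_3$&$Z_1(Z_2A_1+Z_3A_2)$&$(3,5),(4,4)$&$T(t,t^{-1}O(\fa))$\\
$N_4$&$Z_2Z_3A_1+Z_3Z_1A_2+Z_1Z_2A_3$&$(3,6),(4,5)$&$O(\fa)$\\\hline
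$N_5$&$\Phi+YZ_1A_1$&$(3,4),(4,3)$&$T(t,\pm t^{-2})$\\
$N_6$&$\Phi+Y(Z_1A_1+Z_2A_2)$&$(3,5),(4,4)$&$O(\fa)$\\\hline
$N_7$&$Z_1(Z_2A_1+Z_3Z_4)$&$(4,5)$&$T(t,\pm t^{-1},C)$, $\det C=\pm t^{-1}$\\
$N_8$&$Z_1(Z_2A_1+Z_3A_2)+Z_2Z_3Z_4$&$(4,6)$&$T(t,t^{-1}O(2),\pm t^2)$\\
$N_9$&$Z_1(Z_2A_1+Z_3A_2+Z_4A_3)+\epsilon Z_2Z_3Z_4$&$(4,7)$&$\epsilon=0$: $T(t,t^{-1}O(3))$\\
&&&$\epsilon=1$: $T(\pm1,O(3))$\\
$N_{10}$&Example \ref{ex10}&$(4,4+\dim W)$&$G_{10}$\\\hline
$N_{11}$&$\Phi+YZ_1A_1+YZ_2Z_3$&$(4,5)$&$T(t,\pm t^{-2},t^3)$\\
$N_{12}$&$\Phi+YZ_1A_1+Z_3Z_1A_2+\epsilon YZ_2Z_3$&$(4,6)$&$\epsilon=0$: $T(t,\pm t^{-2},\pm t^{-1})$\\
&&&$\epsilon=1$: $\pm T(1,\pm1,1)$\\
$N_{13}$&$\Phi+YZ_1A_1+Z_3Z_2A_2$&$(4,6)$&$\Delta(t,T(\pm t^{-2},\pm t^2))$\\
$N_{14}$&$\Phi+YZ_1A_1+Z_3Z_2A_2+Z_3Z_1A_3$&$(4,7)$&$\Delta(\pm1,T(\pm1,\pm1))$\\
$N_{15}$&Example \ref{ex15}&$(4,6+\operatorname{rk}q)$&$G_{15}$\\\hline
$N_{16}$&$\Psi+\epsilon Z_2Y\tilde Y$&$(4,5)$&$\epsilon=0$: $T(t,\pm t^{-3})$\\
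&&&$\epsilon=1$: $\pm T(1,1)$\\
$N_{17}$&$\Psi+Z_2YA_2$&$(4,6)$&$\Delta(\pm1,\pm1)$\\\hline
\end{tabular}
\end{center}

\proof
Let $\fc$ be a nilpotent core with centre $\fz$. Put $\fri_0=0$ and $\fb_k=\fri_k^\perp/\fri_k$, and let $\fri_{k+1}/\fri_k$ be the space of invariant vectors in $[\fc,\fb_k]$. The $\fri_k$ are isotropic ideals and $\fri_1=\fz$. By Engel's theorem the chain increases until $[\fc,\fb_k]=0$. Its last term $\fri$ is preserved by isomorphisms and satisfies $[\fc,\fri^\perp]\subset\fri$.

Choose a basis $\sigma_k$ of $\fri$, partners $\sigma_k^*$, and an orthonormal basis $A_j$ of their common orthogonal space $\fa$. Put $\varepsilon_j=\la A_j,A_j\ra=\pm1$. Then
$$\Omega=\sum_k(\delta\sigma_k)\sigma_k^*+\sum_j\alpha_jA_j+\gamma,\qquad\delta\sigma_k,\ \alpha_j\in\Lambda^2\fri,\quad\gamma\in\Lambda^3\fri .$$
Up to sign, $(\Lambda\fri,\delta)$ is the cochain complex of the nilpotent algebra $\fl=\fc/\fri^\perp$, and $\ker\delta|_\fri=\fz$. We have $\dim\fl+\ind\fa\le4$. So $\fl$ is abelian, the Heisenberg algebra $\fh_3$, the sum $\fh_3\oplus\RR$, or the four-dimensional filiform algebra. If $\dim\fl=4$, then $\fa$ is Euclidean. In all cases $\delta$ vanishes on $\Lambda^3\fri$, and (\ref{jac}) becomes
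\begin{equation}\label{cocycle}
\delta\alpha_j=0,\qquad\sum_j\varepsilon_j\alpha_j\alpha_j=0 .
\end{equation}

An isometry preserving $\fri$ is composed of elements of $GL(\fri)$ and $O(\fa)$ and of maps
$$A_j\mapsto A_j-\varepsilon_j\tau_j,\qquad\sigma_k^*\mapsto\sigma_k^*+\sum_j\la\sigma_k^*,\tau_j\ra(A_j-\tfrac12\varepsilon_j\tau_j)+\iota_{\sigma_k^*}\beta,$$
where $\tau_j\in\fri$ and $\beta\in\Lambda^2\fri$. The latter maps fix $\fri$ pointwise and have the effect
\begin{equation}\label{shift}
\alpha_j\mapsto\alpha_j+\delta\tau_j,\qquad\gamma\mapsto\gamma-\sum_j\varepsilon_j(\alpha_j+\tfrac12\delta\tau_j)\tau_j+\delta\beta .
\end{equation}
So we must classify the pairs $(\alpha,\gamma)$ under (\ref{shift}), $O(\fa)$ and the automorphisms of $(\fri,\delta)$. The group $G(\fc)$ is obtained by restricting the stabiliser to $\fz$ and adjoining $-\Id$.

Put $W=\Span\{\alpha_j\}$ and $k=\dim\fa$. Once $\alpha$ is fixed, $\gamma$ matters only modulo $W\fz+\delta\Lambda^2\fri$. There are two necessary conditions. First, the cohomology classes of the $\alpha_j$ are linearly independent, because a relation $\sum c_j\alpha_j=\delta\tau$ makes $\sum c_j\varepsilon_jA_j-\tau$ central. Second, every basis vector of $\fz\subset\fc'$ occurs in $\Omega$.

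\medskip\noindent{\sl Case 1: $\fl$ is abelian of dimension at most $3$.}
Dimension $1$ is impossible and dimension $2$ gives $N_1$. In dimension $3$ we get $N_2$ if $k=0$. If $k>0$, then $\gamma$ can be removed, and $k=1$ violates the second condition. Two independent bivectors can be written as $Z_1Z_2,Z_1Z_3$. Three can be written, up to a common sign, as $Z_2Z_3,Z_3Z_1,Z_1Z_2$. This gives $N_3$ and $N_4$. Their stabilisers consist of the $S$ for which $\Lambda^2S$ acts on $W$ by an element of $O(\fa)$. For $N_4$ use $\Lambda^2S=(\det S)(S^{-1})^\top$.

\medskip\noindent{\sl Case 2: $\fl=\fh_3$.}
Here $\delta Y=Z_1Z_2$, and the second cohomology is represented by $Y\fz$. If $k=0$, then $\Omega$ is decomposable, which contradicts $\dim\fz^\perp=4$. So $k\in\{1,2\}$, and $\gamma$ can be removed. An element $g\in GL(\fz)$ acts on $Y\fz$ by $(\det g)g$, and $g\mapsto(\det g)g$ is a bijection of $GL(2)$. This gives $N_5$, $N_6$ and their groups.

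\medskip\noindent{\sl Case 3: $\fl=\RR^4$.}
The exterior product is a form of signature $(3,3)$ on $\Lambda^2\fz$, defined up to a factor. Let $\Gamma$ be the Gram matrix of the $\alpha_j$. It is traceless by (\ref{cocycle}), and we diagonalise it by $O(k)$.

Suppose $\Gamma\ne0$. Then $W$ contains a bivector of rank $4$, so $W\fz=\Lambda^3\fz$ and $\gamma$ can be removed. Let $\Gamma$ have $k_+$ positive, $k_-$ negative and $n$ zero eigenvalues. Then $k_\pm\ge1$ and $k_\pm+n\le3$. The spectrum up to a non-zero factor is an invariant, and it is realised by exactly one $N_{10}(x,y,n)$. By Witt's theorem, two independent tuples with the same $\Gamma$ differ by an element of $O(3,3)$. Reflections in a positive and a negative $\alpha_j$ generate the component group of $O(3,3)$, and they only change the signs of these $\alpha_j$. Since $SL(4)$ covers $SO_0(3,3)$, the invariant is complete. The stabiliser is $G_{10}$.

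Suppose $\Gamma=0$. If $k=0$, then $\gamma$ is decomposable and violates the second condition. Otherwise the isotropic space $W$ lies in some $Z_1\fz$ or equals $\Lambda^2\Span\{Z_1,Z_2,Z_3\}$. In the latter case $\gamma$ can be removed and $Z_4$ does not occur. So $\alpha_j=Z_1Z_{j+1}$ for $j\le k\le3$. For $k=1$ the class of $\gamma$ lies in $\Span\{Z_1,Z_2\}Z_3Z_4$ and must be non-zero. This gives $N_7$, whose stabiliser preserves $\pm Z_1Z_2$ and the class of $Z_1Z_3Z_4$. For $k=2,3$ the stabiliser of $\alpha$ is $T(t,t^{-1}O(2),\RR^*)$, respectively $T(t,t^{-1}O(3))$. The class of $\gamma$ is a multiple of $Z_2Z_3Z_4$, and it is scaled by the determinant on $\fz/\RR Z_1$. It must be non-zero if $k=2$. This gives $N_8$ and $N_9$.

\medskip\noindent{\sl Case 4: $\fl=\fh_3\oplus\RR$.}
Here $\fri=\Span\{Z_1,Z_2,Z_3,Y\}$ and $\delta Y=Z_1Z_2$. Put $\Pi=\Span\{Z_1,Z_2\}$. After removing exact terms we have
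$$\sum\alpha_jA_j=Y(Z_1a_1+Z_2a_2)+Z_3(Z_1b_1+Z_2b_2),$$
where the $a_i,b_i$ span $\fa$. Equation (\ref{cocycle}) says $\la a_1,b_2\ra=\la a_2,b_1\ra$. The automorphisms of $(\fri,\delta)$ are given by $g\in GL(\Pi)$ and
$$Z_3\mapsto c(Z_3+v),\qquad Y\mapsto(\det g)Y+eZ_3+v',\qquad c\ne0,\quad v,v'\in\Pi .$$
They transform $a=\sum Z_i\otimes a_i$ and $b=\sum Z_i\otimes b_i$ into $(\det g)ga$ and $g(cb+ea)$. Since $\fri\ne\fri_1$, the action on $\fb_1$ is non-trivial, which means $a\ne0$.

Suppose $a$ has rank $2$. Then we can arrange $a_i=A_i$, and $\gamma$ can be removed. Write $b_i=\sum s_{ij}A_j+b_i'$ with $b_i'\perp A_1,A_2$, and let $q$ be the Gram matrix of $b_1',b_2'$. The matrix $s$ is symmetric, and we use $e$ to make it traceless. The remaining automorphisms have $g\in O(2)$ and $e=0$. They act by
$$(s,q)\mapsto(c(\det g)\,gsg^{-1},\ c^2gqg^{-1}).$$
Since $Z_3$ occurs, $(s,q)\ne0$. This gives $N_{15}$ and $G_{15}$.

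Suppose $a$ has rank $1$. We arrange $a_1=A_1$ and $a_2=0$. Then $b_2\perp A_1$, and we use $e$ to achieve $b_1\perp A_1$. Thus $\alpha_1=YZ_1$ and $\alpha_j=Z_3p_j$ for $j\ge2$, with independent $p_j\in\Pi$. The remaining automorphisms satisfy
$$e=0,\qquad gZ_1=tZ_1,\qquad gZ_2=yZ_2+fZ_1,\qquad t^2y=\pm1 .$$
They act on $q=\sum p_j\otimes p_j$ through $cg$. Hence $\{p_j\}$ can be brought to exactly one of $\emptyset$, $\{Z_1\}$, $\{Z_2\}$, $\{Z_1,Z_2\}$. The respective conditions for preserving $q$ are
$$\mbox{none};\qquad |ct|=1;\qquad f=0,\ |cy|=1;\qquad f=0,\ |c|=|t|=|y|=1 .$$
We have $W\fz+\delta\Lambda^2\fri=Z_1\Lambda^2\fri$, so we may take $\gamma=\epsilon YZ_2Z_3$ with $\epsilon\in\RR$. Up to $O(\fa)$, an automorphism preserving $q$ changes $\alpha_1$ by a multiple of $Z_1Z_2$ and replaces $\alpha_j$ by $(Z_3+v)p_j$. We remove the exact terms by (\ref{shift}) with $\tau_j\in\RR Y$. Modulo $Z_1\Lambda^2\fri$ this affects $\gamma$ only if some $p_j$ equals $Z_2$. With $v=v_1Z_1+v_2Z_2$ we obtain
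$$\epsilon\mapsto cty^2\epsilon\quad\mbox{if }Z_2\notin\{p_j\},\qquad\epsilon\mapsto cty^2\epsilon-v_1\quad\mbox{if }Z_2\in\{p_j\}.$$
In the first situation $\epsilon$ can be scaled to $0$ or $1$, and it is non-zero if $q=0$. In the second we achieve $\epsilon=0$, and the stabiliser has $v_1=0$. This gives $N_{11},\dots,N_{14}$ and their groups.

\medskip\noindent{\sl Case 5: $\fl$ is filiform.}
Here $\delta Y=Z_1Z_2$ and $\delta\tilde Y=Z_1Y$. Modulo exact terms,
$$\sum\alpha_jA_j=Z_1\tilde Ya_1+Z_2Ya_2,\qquad\gamma=(\gamma_1Z_1+\gamma_2Z_2)Y\tilde Y,$$
and (\ref{cocycle}) says $a_1\perp a_2$. Since $\delta\fri_2\subset\Lambda^2\fz$, we have $\fri_2=\fz+\RR Y\ne\fri$. So the action on $\fb_2$ is non-trivial, which means $a_1\ne0$. The automorphisms of $(\fri,\delta)$ are
$$Z_1\mapsto tZ_1,\quad Z_2\mapsto yZ_2+cZ_1,\quad Y\mapsto tyY+dZ_1+eZ_2,\quad\tilde Y\mapsto t^2y\tilde Y+teY+fZ_1+hZ_2 .$$
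They scale $a_1$ by $t^3y$ and $a_2$ by $ty^2$. So we arrange $a_1=A_1$ and $a_2\in\{0,A_2\}$. The substitution $\tilde Y\mapsto\tilde Y+hZ_2$, followed by (\ref{shift}) with $\tau_1=-hY$, changes $\gamma_1$ by $-h$ and fixes $\fz$, $\alpha$ and $\gamma_2$. Hence we may ignore $\gamma_1$ and compute $\gamma$ modulo $Z_1\Lambda^2\fri$.

If $a_2=0$, then $t^3y=\pm1$ and $\gamma_2\mapsto t^3y^3\gamma_2$. This gives $N_{16}$. If $a_2=A_2$, then $|t|=|y|=1$. The new $\alpha_2$ contains the exact term $ctyZ_1Y$, whose removal yields $\gamma_2\mapsto t^2y^3(t\gamma_2+c)$. So we achieve $\gamma_2=0$, and the stabiliser has $c=0$. This gives $N_{17}$.

\medskip
Conversely, each entry of the table satisfies (\ref{cocycle}) and is nilpotent. The contractions of $\Omega$ with the basis vectors other than the $Z_i$ are linearly independent, so the centre is spanned by the $Z_i$. The chain $\fri_k$ then adds $Y$ and $\tilde Y$, whenever these occur. Thus each entry has the ideal $\fri$ from which we derived it, and no two entries are isomorphic.
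\qed

\section{Solvable non-nilpotent cores of index at most 4}\label{S5}

There are two kinds of examples. For the first kind put
$$\theta_h=u_1^*u_1-u_2^*u_2,\qquad\theta_e=u_1^*u_2-u_2^*u_1+\sum_{j=1}^nB_jB_j',\qquad\eta=u_1u_2,$$
$$\xi_j=u_1B_j+u_2B_j',\qquad\xi_j'=u_1B_j'-u_2B_j .$$
We consider
\begin{equation}\label{two}
\Omega=\kappa Z_1Z_2A_0+Z_1\theta+\Xi+\nu\eta
\end{equation}
with the data of Table 2. The number $n$ is the largest $j$ for which $\xi_j$ occurs in $\Xi$, and $n=0$ if $\Xi=0$. The vector $A_-$ is negative. Each listed value of $\nu$, including each choice of sign or parameter, defines a separate algebra. A dash means that the centre is $\RR Z_1$ and $G(\fc)=\{\pm1\}$. In the other rows the centre is $\Span\{Z_1,Z_2\}$ and $G(\fc)=\pm G_1$.

\begin{center}\small
\begin{tabular}{|c|l|c|l|c|l|}
\multicolumn{6}{c}{Table 2}\\\hline
$\theta$&$\Xi$&$\kappa$&$\nu$&index&$G_1$\\\hline
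$\theta_h$&$0$&0&$Z_1$;\ \ $A$&3&--\\
&&0&$A_-$&4&--\\
&&0&$Z_2$&4&$\Delta(1,t)$\\
&&1&$Z_1$;\ \ $A$&4&$T(1,\pm1)$\\
&&1&$Z_2$&4&$\Delta(1,\pm1)$\\\hline
$\theta_e$&$0$&0&$\pm Z_1$;\ \ $A$&3&--\\
&&0&$A_-$&4&--\\
&&0&$Z_2$&4&$\Delta(1,t^2)$\\
&&1&$\pm Z_1$;\ \ $A$&4&$T(1,\pm1)$\\
&&1&$Z_2$&4&$\{\Id\}$\\\hline
$\theta_e$&$Z_1\xi_1$&0&$sA$ $(s\ge0)$&3&--\\
&&0&$sA_-$ $(s>0)$&4&--\\
&&0&$Z_2$&4&$T(1,1)$\\
&&1&$sA$ $(s\ge0)$&4&$T(1,\pm1)$\\
&&1&$sZ_2$ $(s>0)$&4&$T(1,1)$\\\hline
$\theta_e$&$Z_2\xi_1$&0&$Z_2^*$&4&--\\
&&0&$0$&4&$\Delta(1,t)$\\
&&0&$\pm Z_1$;\ \ $A$&4&$\Delta(1,\pm1)$\\
&&1&$sZ_1$ $(s\in\RR)$;\ \ $sA$ $(s>0)$&4&$\Delta(1,\pm1)$\\\hline
$\theta_e$&$Z_1\xi_1+Z_2\xi_2$&0&$sZ_2^*$ $(s>0)$&4&--\\
&&0&$sA$ $(s\ge0)$&4&$\Delta(1,\pm1)$\\\hline
$\theta_e$&$Z_1\xi_1+bZ_2\xi_1'+aZ_2\xi_2$&1&$sA-2bA_0$ $(s\ge0)$&4&$\Delta(1,\pm1)$\\
&$(a,b\ge0,\ a+b>0)$&&&&\\\hline
\end{tabular}
\end{center}

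For the second kind let $U=\Span\{u_1,u_2,u_3\}$. For an endomorphism $D$ of $U$ put $[D]=\sum u_i^*\,D(u_i)$, and let $e_{ij}$ be the matrix unit with $e_{ij}u_j=u_i$. All algebras of Table 3 have index $4$, centre $\RR Z_1$ and $G(\fc)=\{\pm1\}$.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\multicolumn{3}{c}{Table 3}\\\hline
&$\Omega$&parameters\\\hline
$S_1$&$Z_1[\Id+e_{12}]+A_1[e_{13}]$&\\
$S_2$&$Z_1[\Id]+A_1[e_{12}]+A_2[e_{13}]$&\\
$S_3$&$Z_1[\Id+e_{12}+e_{23}]+sA_1[e_{13}]$&$s\ge0$\\
$S_4$&$Z_1[D]+u_1u_2u_3$&$D\in\fsl(3,\RR)$ invertible, up to\\
&&conjugation and non-zero factors\\
$S_5$&$Z_1[\diag(1,1,-2)]+A_1[e_{12}]+u_1u_2u_3$&\\
$S_6$&$Z_1([D_s]+sB_1B_2)+u_3(u_1B_1+u_2B_2)$&$D_s=\diag(1,1,-1)+s(e_{21}-e_{12})$, $s>0$\\\hline
\end{tabular}
\end{center}

\begin{pr}\label{nonnil}
Tables 2 and 3 contain every solvable non-nilpotent core of index at most $4$ exactly once, and the groups $G(\fc)$ are as stated.
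\end{pr}

\proof
Write $\fc=\fh\oplus\fm$ as in Section \ref{S2}. If $\rho$ is the action of $\fh$ on $\fm$, then
$$\Omega=\Omega_\fh+\sum e^i\rho(e_i)+\Omega_\fm,\qquad\Omega_\fm\in\Lambda^3\fm,$$
and $\fz(\fc)=\fz(\fh)\cap\ker\rho$. Cartan subalgebras of a solvable algebra are conjugate under inner automorphisms \cite[Ch.~VII, \S3]{B75}. These are isometries which fix the centre pointwise. So we need only consider isomorphisms that respect $\fh$ and $\fm$. Automorphisms permute the roots, hence $G(\fc)=\{\pm1\}$ whenever the centre is one-dimensional.

Let $N(X)$ be the nilpotent part of $\rho(X)$. Call a root vector $v\in\fm_\CC$ free if $N(\fh)v=0$ and $\iota_v\Omega_\fm=0$. Apply (\ref{eigen}) with $X\in\fh$. Since $\fh$ is nilpotent, we find that $E_\lambda$ is spanned by $\lambda$ and the free vectors of root $\lambda$. Thus $\fc$ is lean exactly if any two free vectors are orthogonal.

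The roots are isotropic vectors of $\fh_\CC$, so $\ind\fh\ge1$ and $\ind\fm\le3$. Call a root mixed if it is neither real nor imaginary. A pair $\pm\lambda$ of real roots of multiplicity $d$ contributes $d$ to $\ind\fm$. A quadruple $\pm\lambda,\pm\bar\lambda$ of mixed roots contributes $2d$. A pair of imaginary roots belongs to a Hermitian space and contributes an even number. By Proposition \ref{nil}, $\fh$ is abelian if its index is $1$. If its index is $2$, it is abelian or the sum of $N_1$ and a Euclidean abelian algebra.

\medskip\noindent{\sl Step 1: the case $\Omega_\fm\ne0$.}
Take $\fri$ as in Lemma \ref{isomax}. Choose a basis of root vectors of $\fm_\CC$ that contains a basis of $(\fm\cap\fri^\perp)_\CC$, and call the other basis vectors outer. Their number is $\dim(\fm\cap\fri)\le3$, and the list of their roots is invariant under conjugation. The space $\fm\subset\fc'$ acts trivially on $\fri^\perp/\fri$. So if $\Omega_\fm$ is non-zero on three basis vectors, then two of them are outer. Let $\lambda,\mu$ be their roots. The third root is $-\lambda-\mu$.

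Either $\lambda$ and $\mu$ are both real, or they are non-real and conjugate, or exactly one of them, say $\mu$, is real. In the last situation $\lambda$ is not imaginary. Otherwise $\fri$ would contain a plane with roots $\pm\lambda$, and $\lambda,\mu,\lambda+\mu$ would contribute at least $2+1+2$ to the index. So $\lambda$ is mixed, and $\lambda,\mu$ exhaust the index of $\fm$. Then $\lambda+\mu$ equals $-\bar\lambda$ or is imaginary. Up to order, the three roots are therefore of one of the following types:
\begin{itemize}
\item[(a)] three real roots;
\item[(b)] $\lambda,\ \bar\lambda,\ -2\operatorname{Re}\lambda$ with $\lambda$ mixed;
\item[(c)] $\lambda,\ -\operatorname{Re}\lambda,\ -i\operatorname{Im}\lambda$ with $\lambda$ mixed, where the first two belong to outer vectors.
\end{itemize}
No two roots of a triple are opposite, and a repeated root has multiplicity at least $2$. So each type forces $\ind\fm=3$, and different types cannot occur together. Hence $\fh$ is abelian of index $1$, $\fz(\fc)=\RR Z_1$, and $\fm=U\oplus U^*\oplus W$. Here $U,U^*$ are dual isotropic invariant spaces of dimension $3$, and $W$ is Euclidean and carries the imaginary roots. In particular $N$ vanishes on $W$.

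In types (a) and (b) we let $U$ carry the three roots. Then $\Omega_\fm$ is an element of weight zero in $\Lambda^3(U\oplus U^*)$, so
$$\Omega_\fm=c\,u_1u_2u_3+c'u_1^*u_2^*u_3^* .$$
All root vectors in $W_\CC$ are free, so $W=0$. If $cc'\ne0$, then $[U,U]=U^*$ and $[U^*,U^*]=U$, which contradicts solvability. After exchanging $U$ and $U^*$ if necessary and rescaling, $\Omega_\fm=u_1u_2u_3$. The map $N$ can be non-zero only if the roots on $U$ are proportional to $(1,1,-2)$. Then $N=\la\nu,\cdot\ra e_{12}$ in a suitable basis, and $\nu\perp Z_1$ because $Z_1$ is central. If $\nu\notin\RR Z_1$, then $\nu$ is positive and we get $S_5$. In all other cases we get $S_4$. Since $\Omega_\fm$ determines $U$, the map $D$ is determined up to conjugation and a factor.

In type (c) the outer roots are $\lambda,\bar\lambda,-\operatorname{Re}\lambda$, and $N=0$. We choose $Z_1$, $U$ and a basis of $U$ such that $\rho(Z_1^*)|_U=D_s$ with $s>0$ and $\Omega_\fm=u_3(u_1f_1+u_2f_2)$ with $f_i\in W$. Invariance of $\Omega_\fm$ gives $\rho(Z_1^*)f_1=sf_2$ and $\rho(Z_1^*)f_2=-sf_1$. So $f_1,f_2$ are orthogonal and of equal length, which we make $1$ by scaling $u_3$. Their orthogonal complement in $W_\CC$ is spanned by free vectors and hence vanishes. We get $S_6$, and the roots determine $s$.

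\medskip
From now on $\Omega_\fm=0$. Since $\fc$ is lean, $N$ is non-zero on every root space. So all multiplicities are at least $2$, and the Hermitian spaces are indefinite. It follows that there is only one pair of roots. It is $\pm Z_1$ with multiplicity $2$ or $3$, or it is $\pm iZ_1$ with $\ind\fm=2$. As $Z_1$ is null and $N(Z_1)=0$, the quartic condition in (\ref{quartic}) reduces to $\sum N(e_i)\wedge N(e^i)=0$.

\medskip\noindent{\sl Step 2: a real root of multiplicity $3$.}
Here $\fh$ is abelian of index $1$ and $\fm=U\oplus U^*$. The space $N(\fh)$ consists of commuting nilpotent endomorphisms of $U$. The algebra is lean exactly if their common kernel lies in $N(\fh)U$.

If all these maps have rank at most one, they have a common image or a common kernel. After exchanging $U$ and $U^*$ we may assume the former. Then $N=\la\nu_1,\cdot\ra e_{12}+\la\nu_2,\cdot\ra e_{13}$ with $\nu_i\perp Z_1$. Leanness means that $\nu_1,\nu_2$ are independent, and only their span matters. This plane either contains $Z_1$ or is Euclidean, which gives $S_1$ or $S_2$.

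Otherwise $N(\fh)$ contains a regular nilpotent map $J$. Then $N=\la\nu_1,\cdot\ra J+\la\nu_2,\cdot\ra J^2$ with $\nu_i\perp Z_1$ and $\nu_1\ne0$. We have $[J][J]\ne0$ and $[J][J^2]=[J^2][J^2]=0$ in $\Lambda^4\fm$. So the quartic condition says that $\nu_1$ is null, that is, $\nu_1\in\RR Z_1$. Replacing $J$ by a combination of $J$ and $J^2$ we achieve $\nu_1=Z_1$ and $\nu_2=sA_1$ with $s\ge0$. The normalisation of $\nu_1$ determines $J^2$, so $s$ is an invariant. This is $S_3$.

\medskip
In the two remaining cases $\ind\fh\le2$. So $\Omega_\fh=\kappa Z_1Z_2A_0$ with $\kappa\in\{0,1\}$, and $\fh$ may have further central vectors. We will use the following description of $\Aut(\fh)$.
\begin{itemize}
\item[$(*)$] If $\kappa=0$, then by Witt's theorem a tuple of vectors is determined up to $\Aut(\fh)$ by its linear relations and its Gram matrix. If $\kappa=1$, then $\fz(\fh)=\Pi\oplus\fe$ with $\Pi=\Span\{Z_1,Z_2\}$ and $\fe$ Euclidean. By (\ref{autsum}), $\Aut(\fh)$ acts on this space as $T(SL^\pm(2),O(\fe))$. It multiplies $A_0$ modulo $\Pi$ by the determinant on $\Pi$.
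\end{itemize}
Once a normal form is reached, isotropy of $\fz(\fc)$ forces $\fh$ to be spanned by its vectors that occur in $\Omega$ and their partners. The same remark applies in Steps 1 and 2.

\medskip\noindent{\sl Step 3: a real root of multiplicity $2$.}
In a suitable basis $\Omega=\Omega_\fh+Z_1\theta_h+\nu\eta$ with $0\ne\nu\perp Z_1$. Condition (\ref{quartic}) says that $\nu\in\fz(\fh)$. Isometries of $\fm$ realise all substitutions $(\theta_h,\eta)\mapsto(\pm\theta_h,t\eta)$. So we have to classify the pairs $(\pm Z_1,\RR\nu)$ under $\Aut(\fh)$. The vector $\nu$ is a multiple of $Z_1$, or null and independent of $Z_1$, or positive, or (for $\kappa=0$) negative. By $(*)$ each possibility is a single orbit, with the stabiliser given in the first block of Table 2.

\medskip\noindent{\sl Step 4: an imaginary root.}
Now $\fm$ is a Hermitian space of signature $(1,n+1)$ with complex structure $\theta_e$. By Engel's theorem $N(\fh)$ annihilates a non-zero vector of $N(\fh)\fm$. Such a vector spans a null complex line, which we take to be $\Span\{u_1,u_2\}$. The action on the definite quotient of its orthogonal space by this line is trivial. Therefore $\Omega$ has the form (\ref{two}) with
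$$\Xi=\sum_{j=1}^n(w_j\xi_j+w_j'\xi_j'),\qquad\nu,w_j,w_j'\in\fh\cap Z_1^\perp .$$
Put $\zeta_j=w_j+iw_j'$. The algebra is lean exactly if the common kernel of $N(\fh)$ is $\Span\{u_1,u_2\}$. This means that the $\zeta_j$ are independent over $\CC$, and that $\nu\ne0$ if $n=0$. In $\Lambda^4\fm$ we have $\eta\eta=\eta\xi_j=\eta\xi_j'=0$ and
$$\xi_j\xi_k=\xi_j'\xi_k'=-\eta(B_jB_k'+B_kB_j'),\qquad\xi_j\xi_k'=\eta(B_jB_k+B_j'B_k').$$
The basis vectors of $\fm$ contribute $4\sum w_jw_j'\eta$ to (\ref{jac}). Hence the Jacobi identity is equivalent to
\begin{equation}\label{herm}
\zeta_j\in\fz(\fh)_\CC,\qquad\la\zeta_j,\bar\zeta_k\ra=0,\qquad\iota_\nu\Omega_\fh=-2\sum_jw_jw_j' .
\end{equation}

An isomorphism restricts to a unitary or anti-unitary map of $\fm$ that preserves $\Span\{u_1,u_2\}$. Apart from scalars, which act trivially on $\Omega$, these maps are generated by the following ones.
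\begin{itemize}
\item The group $U(n)$, which acts on the $\zeta_j$ by unitary substitutions.
\item The dilations of $u_1,u_2$ by $\sqrt c$, $c>0$, which give $(\zeta,\nu)\mapsto(\sqrt c\,\zeta,c\nu)$.
\item The maps with $B_j\mapsto B_j+xu_1+yu_2$ and $B_j'\mapsto B_j'+xu_2-yu_1$, which add $2yw_j+2xw_j'$ to $\nu$.
\item The sign change of $u_2,u_2^*$ and all $B_j'$, which gives $(Z_1,\zeta,\nu)\mapsto(-Z_1,\bar\zeta,-\nu)$.
\end{itemize}
The Hermitian tensor $Q=\sum\zeta_j\otimes\bar\zeta_j$ determines the $\zeta_j$ up to $U(n)$. Put $I_Q=\Span\{w_j,w_j'\}$. So the data are $Q$ and $\nu$ modulo $I_Q$. They are to be classified under
\begin{equation}\label{equiv}
(Q,\nu)\mapsto(c\,\varphi Q,\ c\,\varphi\nu)\ \mbox{ if }\varphi Z_1=Z_1,\qquad(Q,\nu)\mapsto(c\,\varphi\bar Q,\ -c\,\varphi\nu)\ \mbox{ if }\varphi Z_1=-Z_1,
\end{equation}
where $\varphi\in\Aut(\fh)$ and $c>0$.

If $\kappa=0$, the last equation of (\ref{herm}) makes $Q$ real. So the $\zeta_j$ can be chosen real, and $I_Q+\RR Z_1$ is isotropic. If $\kappa=1$, then $\fz(\fh)$ is semi-definite and (\ref{herm}) gives $I_Q\subset\Pi$. In both cases $\dim(I_Q+\RR Z_1)\le2$. If $\dim I_Q\le1$, then $Q$ is real and $\nu\in\fz(\fh)$. There are four possibilities.

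(i) $I_Q=0$. This is as in Step 3, except that $\nu$ can be scaled only by positive numbers when $Z_1$ is fixed. So $\nu=Z_1$ and $\nu=-Z_1$ are inequivalent. We obtain the second block.

(ii) $I_Q=\RR Z_1$. We normalise $Q=Z_1\otimes Z_1$, which forces $c=1$. By $(*)$, the class of $\nu$ modulo $Z_1$ is zero, or non-null and determined by $\la\nu,\nu\ra$, or represented by $sZ_2$ with $s>0$. In the last case $s$ can be scaled to $1$ if $\kappa=0$ and is an invariant if $\kappa=1$. This is the third block.

(iii) $I_Q$ is a line other than $\RR Z_1$. We normalise $Q=Z_2\otimes Z_2$. The remaining transformations have $\varphi Z_2=tZ_2$ and $c=t^{-2}$, where $t=\pm1$ if $\kappa=1$. If $\la\nu,Z_2\ra\ne0$, then $\kappa=0$. We make $\nu$ null by adding a multiple of $Z_2$. The number $\la\nu,Z_2\ra$ is scaled by $\pm t^{-3}$, so we achieve $\nu=Z_2^*$. Otherwise $\nu$ is equivalent to $sZ_1$ with $s\in\RR$ or to $sA$ with $s>0$, and $s$ is scaled by $t^{-2}$. This is the fourth block.

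(iv) $\dim I_Q=2$, so that $Z_1\in I_Q$. A shear $Z_2\mapsto Z_2+xZ_1$ and a dilation give
$$\operatorname{Re}Q=Z_1\otimes Z_1+d\,Z_2\otimes Z_2,\qquad\sum w_jw_j'=bZ_1Z_2,\qquad d>0,\quad d\ge b^2 .$$
Transformations between such data have $c=1$ and are diagonal on $I_Q$. If $\kappa=0$, then $b=0$ and we scale $d$ to $1$. The remaining maps on $I_Q$ are $\Delta(\pm1,\pm1)$, and $\nu$ becomes $sZ_2^*$ or $sA$ with invariant $s$. If $\kappa=1$, then $d$ and $|b|$ are invariants. We arrange $b\ge0$ and write $d=a^2+b^2$. Then we may take $\zeta_1=Z_1+ibZ_2$ and, if $a>0$, $\zeta_2=aZ_2$. By (\ref{herm}) we have $\nu+2bA_0\in\fz(\fh)$, which gives $\nu=sA-2bA_0$. The map $\diag(-1,1)$ on $I_Q$ is realised by the second transformation in (\ref{equiv}), so $G(\fc)=\Delta(\pm1,\pm1)$. These are the last two blocks.

In (i)--(iii) the groups $G_1$ are read off from (\ref{equiv}) and $(*)$ in the same way.

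\medskip
Conversely, the listed forms satisfy (\ref{jac}). For $\Omega_\fm=0$ this was part of the derivation. For $S_4,S_5,S_6$ condition (\ref{quartic}) holds, and $\Omega_\fm$ is $\fh$-invariant and itself satisfies (\ref{jac}). In each case $\fh$ is a Cartan subalgebra, and all roots are multiples of $Z_1$, so they vanish on $\fc'$. This implies solvability, because a root $\lambda$ of a non-zero semisimple quotient would not vanish on $[\fc_\lambda,\fc_{-\lambda}]$. Finally, $\fz(\fh)\cap\ker\rho$ is the stated centre, and the free vectors span an isotropic space. For $S_4,S_5,S_6$ they lie in $U_\CC$.
\qed

Write $N_i^+$ for the algebra $N_i$ with Euclidean $\fa$. The tables show that a non-zero solvable core has index at least $2$, with equality only for $N_1^+$. So the only decomposable solvable core of index at most $4$ is
$$N_1^+\oplus N_1^+\cong N_{10}((1),(1),0).$$
For this algebra $W=\Span\{Z_1Z_4,Z_2Z_3\}$ contains just two lines of decomposable bivectors. Hence the centres of the two summands are uniquely determined.

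\section{The case of maximal isotropic centre}\label{S6}

Let $\fg$ be indecomposable of signature $(l,q)$, $1\le l\le q$, with $l$-dimensional centre. Then $\fg$ is solvable by \cite[Theorem 2.1]{KO04}. Write $\fg=\fd(\fc,r,V)$. Comparing $\dim\fz(\fc)+r$ with (\ref{index}) shows that $\dim\fz(\fc)=\ind\fc$ and that $V$ consists of blocks of type $0$. So $V$ is a single list $\pm z_1,\dots,\pm z_m$. The classification for $l\le3$ in \cite[Theorem 5.1]{KO04} now extends as follows.

\begin{co}\label{four}
The indecomposable metric Lie algebras of index $4$ with four-dimensional centre are the algebras $\fd(\fc,r,V)$ for which
$$\fc\in\{0,\ N_1^+,\ N_2,\ N_3^+,\ N_4^+,\ N_7,\ N_8,\ N_9,\ N_{10}\},\qquad r=4-\ind\fc,$$
and $V$ is a list $\pm z_1,\dots,\pm z_m$ that does not split as in Proposition \ref{dec}. Two of them are isomorphic if and only if their cores agree and their lists lie in one $G_r(\fc)$-orbit.
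\end{co}

For arbitrary $l$ we can describe the cores that attain the bound of Theorem \ref{bound}. The Einstein normalisation in the next proof is due to Fodor \cite{F20}. We include the short argument.

\begin{pr}\label{einstein}
Let $l\ge3$. The solvable cores of index $l$ and dimension $l(l+3)/2$ with $l$-dimensional centre correspond bijectively to the $O(l)$-orbits of positive definite algebraic curvature operators $R$ on $\Lambda^2\RR^l$ with $\operatorname{Ric}(R)=\Id$. The algebras $\fd(\fc,0,V)$ with such a core and Euclidean $V$ are indecomposable. They are classified by the $O(l)$-orbits of the data $(R;\pm z_1,\dots,\pm z_m)$.
\end{pr}

\proof
In the proof of Theorem \ref{bound} we may take $\fri=\fz=\fz(\fc)$. Then $\fl$ and $\fa=\alpha(\Lambda^2\fl)$ have weight zero. So $\Omega=\sum\alpha_jA_j+\gamma$, where the $\alpha_j$ form a basis of $\Lambda^2\fz$, and (\ref{shift}) removes $\gamma$. Up to $O(\fa)$ this basis is determined by the positive definite tensor $R=\sum\alpha_j\otimes\alpha_j$. The Jacobi identity $\sum\alpha_j\alpha_j=0$ is the first Bianchi identity for $R$.

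On the space of Euclidean structures on $\fz$ with fixed volume consider $f=\sum|\alpha_j|^2$. Along a geodesic we have
$$f(s)=\sum_{a<b}K_{ab}\,e^{s(t_a+t_b)},\qquad\sum_a t_a=0,\quad t\ne0 .$$
The $K_{ab}$ are sectional curvatures at the initial point and have a positive lower bound there. Since $l\ge3$, some $t_a+t_b$ is positive. So $f$ is proper and strictly convex, and it has exactly one critical point. Differentiation shows that a point is critical exactly if $\operatorname{Ric}(R)$ is scalar. Hence there is exactly one Euclidean structure on $\fz$ with $\operatorname{Ric}(R)=\Id$, and isomorphisms preserve it.

The bound of Theorem \ref{bound} is strictly superadditive in $p$, so $\fc$ is indecomposable. The remaining assertions follow from Theorem \ref{iso} and Proposition \ref{dec}.
\qed

For $l=4$ these cores are the $N_{10}(x,y,0)$ with $k_+=k_-=3$. Example \ref{ex10} is then the normal form of Singer and Thorpe \cite{ST69} for Einstein curvature tensors. The space of curvature operators has dimension $l^2(l^2-1)/12$, so in general the cores depend on at least $l^2(l^2-13)/12$ parameters. This number is $4$ for $l=4$ and $25$ for $l=5$.

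\section{Metric Lie algebras of index 4}\label{S7}

It remains to describe the non-solvable algebras.

\begin{ex}{\rm
Let $\fs$ be $\fsl(2,\RR)$ or $\fsu(2)$, acting by antisymmetric derivations on a metric Lie algebra $\fb$. For $t\in\RR$ let $\fd_t(\fs,\fb)=\fs\oplus\fb\oplus\fs^*$ be the double extension of \cite{MR85}. The subalgebra $\fs$ acts naturally on $\fb$ and $\fs^*$, the space $\fs^*$ commutes with $\fb\oplus\fs^*$, and
$$[X,X']=[X,X']_\fb+\la(\,\cdot\,)X,X'\ra\qquad(X,X'\in\fb).$$
The inner product is the sum of the form on $\fb$, the pairing of $\fs$ with $\fs^*$, and $t$ times the Killing form of $\fs$. The index is $3+\ind\fb$.}
\end{ex}

\begin{ex}\label{su}{\rm
Let $M=M_0\oplus\CC^{n_1}\oplus\dots\oplus\CC^{n_m}$ be a Euclidean $\fsu(2)$-module. Here $M_0$ is a real module without non-zero invariants, possibly zero, and $\CC^n$ is the irreducible complex module of dimension $n\ge1$. Let $D$ vanish on $M_0$ and act on $\CC^{n_j}$ by $i\lambda_j$, where $\lambda_j>0$. Denote by $\fb(M,D)$ the algebra $\RR Z_1\oplus M\oplus\RR Z_1^*$ with $\Omega=Z_1D$. It has index $1$, and $\fsu(2)$ acts on it by antisymmetric derivations.}
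\end{ex}

\begin{theo}\label{main}
Every indecomposable metric Lie algebra of index $4$ belongs, up to isomorphism, to exactly one of the following classes.
\begin{enumerate}
\item The simple algebras $\fsu(2,1)$, $\fso(3,2)$, $\fso(4,1)$ with $t$ times the Killing form, where $t\ne0$, $t>0$, $t<0$, respectively. The number $t$ is an invariant.
\item The algebras $\fd_t(\fsl(2,\RR),\RR^{1,2})$, $t\in\RR$, where $\RR^{1,2}$ is abelian and carries the adjoint representation. The number $t$ is an invariant.
\item The algebras $\fd_t(\fsu(2),\fb(M,D))$, $t\in\RR$, where some $n_j\ge2$. A complete invariant consists of $t$, the equivalence class of $M_0$, and the unordered list of pairs $(n_j,\lambda_j)$ up to a common positive factor of the $\lambda_j$.
\item The solvable algebras $\fd(\fc,r,V)$, where $\fc$ is zero or an entry of Tables 1--3 and
$$\ind\fc+r+m_1+2m_2+2m_3=4 .$$
There must be no decomposition $\fz_r=\fz^1\oplus\fz^2$ into non-zero subspaces with $\fz(\fc)\subset\fz^1$ such that all weights lie in $\fz^1_\CC\cup\fz^2_\CC$. For $\fc=N_{10}((1),(1),0)$ some weight must moreover lie outside $\Span_\CC\{Z_1,Z_4\}\cup\Span_\CC\{Z_2,Z_3\}$. A complete invariant consists of the entry $\fc$, the number $r$, and the $G_r(\fc)$-orbit of the four lists of $V$.
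\end{enumerate}
Conversely, all these algebras are indecomposable and have index $4$.
\end{theo}

\proof
For solvable algebras the assertions follow from Theorem \ref{iso}, Propositions \ref{dec}, \ref{nil} and \ref{nonnil}, and the last paragraph of Section \ref{S5}.

Let $\fg$ be simple. If it has a complex structure, then the index of every non-degenerate invariant form is $\dim_\CC\fg\ne4$. Otherwise the form is a multiple of the Killing form, and its index is the dimension of one summand of a Cartan decomposition. By the classification of real simple Lie algebras, the compact summand has dimension $4$ exactly for $\fsu(2,1)$ and $\fso(3,2)$. The other summand has dimension $4$ exactly for $\fsu(2,1)$ and $\fso(4,1)$.

Now let $\fg=\fs\ltimes\fr$ be a Levi decomposition with $\fs\ne0$ and $\fr\ne0$. An indecomposable algebra with non-zero radical satisfies $\fr^\perp\subset\fr$ \cite[Lemma 2.2]{KO04}. So $\fr^\perp\cong\fs^*$ is isotropic, $\dim\fs\le4$, and $\fs$ is $\fsl(2,\RR)$ or $\fsu(2)$. The $\fs$-module $\fb=\fs^\perp\cap\fr\cong\fr/\fr^\perp$ is a solvable metric Lie algebra of index $1$. Invariance of the form gives $[\fr,\fr^\perp]=0$ and $\fg\cong\fd_t(\fs,\fb)$. Levi factors are conjugate under inner automorphisms. Hence $t$ and the isomorphism class of the pair $(\fs,\fb)$, including the action, form a complete invariant.

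The algebra $\fd_t(\fs,\fb)$ is decomposable if and only if $\fb$ has a non-zero non-degenerate ideal on which $\fs$ acts trivially. Indeed, such an ideal is an ideal of $\fd_t(\fs,\fb)$. Conversely, in any orthogonal decomposition one summand is solvable. The other one contains $\fs$, so the solvable summand lies in $\fs^\perp\cap\fr$ and commutes with $\fs$.

Suppose that $\fb$ is abelian. Then indecomposability means that $\fb$ has no non-zero invariants. This excludes $\fsu(2)$, which fixes a timelike vector. For $\fsl(2,\RR)$ the positive weight spaces span an isotropic subspace, of dimension at most one. The two-dimensional module carries no invariant inner product, so $\fb$ is the adjoint module. This is class 2.

Suppose that $\fb$ is not abelian. There is no non-zero solvable core of index at most $1$. So Theorem \ref{structure} gives $\fb=\fe[V]$ with $\fe$ abelian of index $1$ and $V\ne0$ Euclidean. In particular, $\fz(\fb)\cap\fb'$ is a null line $\RR Z_1$, and $Z_1^\perp/\RR Z_1$ is abelian. The algebra $\fs$ annihilates $Z_1$, and by complete reducibility it annihilates a partner $Z_1^*$. Put $M=\{Z_1,Z_1^*\}^\perp$ and $D=\ad Z_1^*|_M$. Then $\Omega_\fb=Z_1D$, and $D$ commutes with $\fs$. The action on the Euclidean space $M$ must be non-trivial, so $\fs=\fsu(2)$.

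An invariant vector in $\ker D$ would span a non-degenerate ideal of $\fb$. Hence $(M,D)$ is as in Example \ref{su}. If all $n_j$ were $1$, the invariants of $\fs$ in $\fb$ would form a non-degenerate ideal. Conversely, suppose that some $n_j\ge2$, and let $\fb_0\ne0$ be a non-degenerate ideal with trivial action. If $\fb_0$ is abelian, it is central. This is impossible, since the invariant central vectors are the multiples of $Z_1$. Otherwise $\fb_0$ has index $1$, so its orthogonal complement is Euclidean and hence central. This complement contains $[\fs,\fb]$, on which $D$ does not vanish, a contradiction. We obtain class 3.

Finally, the module $M\cong Z_1^\perp/\RR Z_1$ is canonical, and $D$ is determined up to a non-zero factor. All automorphisms of $\fsu(2)$ are inner, and $(M,D)\cong(M,-D)$ because each $\CC^n$ is equivalent to its conjugate. This gives the stated invariant.
\qed

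\begin{thebibliography}{DPU 12}

\bibitem[BE 14]{BE14} S.~Benayadi, A.~Elduque, {\sl Classification of quadratic Lie algebras of low dimension.} J. Math. Phys. {\bf 55} (2014); arXiv:1404.5174.

\bibitem[BR 26]{BR26} P.~Benito, J.~R\'andez-Ib\'a\~nez, {\sl Solvable quadratic Lie algebras up to dimension 7.} Preprint arXiv:2608.04188.

\bibitem[B 75]{B75} N.~Bourbaki, {\sl Groupes et alg\`ebres de Lie, Chapitres 7 et 8.} Hermann, Paris, 1975.

\bibitem[DPU 12]{DPU12} M.~T.~Duong, G.~Pinczon, R.~Ushirobira, {\sl A new invariant of quadratic Lie algebras.} Algebr. Represent. Theory {\bf 15} (2012); arXiv:1005.3970.

\bibitem[DU 14]{DU14} M.~T.~Duong, R.~Ushirobira, {\sl Solvable quadratic Lie algebras of dimensions $\le8$.} Preprint arXiv:1407.6775.

\bibitem[FS 87]{FS87} G.~Favre, L.~J.~Santharoubane, {\sl Symmetric, invariant, non-degenerate bilinear form on a Lie algebra.} J. Algebra {\bf 105} (1987), 451--464.

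\bibitem[F 20]{F20} D.~G.~Fodor, {\sl Sectionally positive curvature tensors admit a metric tensor under which they are Einstein.} Preprint arXiv:2006.01611.

\bibitem[K 07]{K07} I.~Kath, {\sl Nilpotent metric Lie algebras of small dimension.} J. Lie Theory {\bf 17} (2007), 41--61.

\bibitem[KO 04]{KO04} I.~Kath, M.~Olbrich, {\sl Metric Lie algebras with maximal isotropic centre.} Math. Z. {\bf 246} (2004), 23--53. Numbering as in arXiv:math/0209366.

\bibitem[KO 06]{KO06} I.~Kath, M.~Olbrich, {\sl Metric Lie algebras and quadratic extensions.} Transform. Groups {\bf 11} (2006), 87--131.

\bibitem[M 85]{M85} A.~Medina, {\sl Groupes de Lie munis de m\'etriques bi-invariantes.} Tohoku Math. J. (2) {\bf 37} (1985), 405--421.

\bibitem[MR 85]{MR85} A.~Medina, Ph.~Revoy, {\sl Alg\`ebres de Lie et produit scalaire invariant.} Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 18} (1985), 553--561.

\bibitem[PU 07]{PU07} G.~Pinczon, R.~Ushirobira, {\sl New applications of graded Lie algebras to Lie algebras, generalized Lie algebras and cohomology.} J. Lie Theory {\bf 17} (2007); arXiv:math/0507387.

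\bibitem[ST 69]{ST69} I.~M.~Singer, J.~A.~Thorpe, {\sl The curvature of 4-dimensional Einstein spaces.} In: Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 355--365.

\end{thebibliography}
\end{document}
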